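\documentclass[aps,prd,12pt]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The $\overline{p}p\rightarrow\pi^0\pi^0$ Puzzle: An Optimal Bound for Every Spin-Independent Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reaction $\overline{p}p\rightarrow\pi^0\pi^0$ is forbidden from atomic S states, and its rate in liquid hydrogen has been taken to demand 30\% P-wave annihilation. Numerical cascade models lower this figure to $(13\pm4)\%$. We find the exact minimum over all rate-equation cascades whose transitions are isotropic and independent of the nucleon spins. For an explicit range of level widths, we prove that the enhancement of the $^3P_0$ level never exceeds the ratio of its width to the mean P-level width, and that Stark transitions into S states force it toward this value. The Crystal Barrel rate and the measured widths then give a minimum P-wave fraction of $(8.1\pm1.6)\%$. A cascade at the minimum can satisfy the limits from $K\overline K$ and $\pi^+\pi^-\pi^0$ on which the puzzle rests. We also obtain a test of the selection rule that needs no cascade calculation.
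\end{abstract}

\maketitle

Protonium can annihilate into $\pi^0\pi^0$ from its $^3P_0$ and $^3P_2$ levels, but not from its S levels. The observed rate in liquid hydrogen therefore calls for some minimum fraction $f_P$ of P-wave annihilation. Perkins~\cite{perkins1} put this fraction at 30\%, set it against limits of 6\% and 5\% from other channels, and argued that the reaction must come from an S state. Batty~\cite{batty} had obtained 13\% from a cascade model, but Perkins held that this was still too high and depended on adjustable parameters~\cite{perkins1,perkins2}. We will settle how low $f_P$ can be by proving inequalities that hold for arbitrary transition rates and any number of atomic levels. We will then show that the resulting minimum cannot be raised, compare it with the other channels, and propose a test.

The selection rule cannot be avoided by giving the $\pi^0$ internal states. Two pseudoscalars never have $J^P=0^-$, which excludes $^1S_0$. The $^3S_1$ level has charge parity $-1$, while the four photons by which the reaction is identified have charge parity $+1$. In the model of Ref.~\cite{perkins1}, charge conjugation takes two pion states $\chi$ and $\eta$ into $-\eta$ and $-\chi$. Their P-wave pair consists of one particle $\chi-\eta$, which is even, and one particle $\chi+\eta$, which is odd and cannot decay into two photons. This elementary argument applies equally to the later version~\cite{perkins2}, and to vector meson decays into $\pi^0\pi^0\rightarrow4\gamma$. We therefore turn to the atom.

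In liquid hydrogen, collisions mix the orbital states of each shell and feed the strongly absorbing S levels~\cite{day}. Let $N_J$ be the probability of annihilation from $^3P_J$, summed over shells, and let $N_s$ be that from $^1P_1$, so that $f_P=N_0+N_1+N_2+N_s$. Three quarters of the atoms are spin triplets. We write
\begin{equation}
N_J=\frac{2J+1}{12}\,zE_J,\qquad E_0+3E_1+5E_2=9,
\label{defE}
\end{equation}
where $z$ is the P-wave fraction among triplets. The enhancement factors $E_J$ equal 1 when the annihilations are shared statistically.

Let $B_0$ and $B_2$ be the $\pi^0\pi^0$ branching ratios of $^3P_0$ and $^3P_2$. As in earlier analyses~\cite{batty,amsler1}, we take them to be the same in all shells, and we take the 2P sample selected by X-ray coincidence to be statistically populated. Its branching ratio is then $B_{2P}=(B_0+5B_2)/12$, and
\begin{equation}
R\equiv\frac{BR(\pi^0\pi^0)_{\rm liq}}{B_{2P}}=z\,[\,wE_0+(1-w)E_2\,],\qquad w=\frac{B_0}{B_0+5B_2}.
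\label{defR}
\end{equation}
By charge independence, $B_{2P}$ is half the measured 2P branching ratio into $\pi^+\pi^-$, which is $(4.81\pm0.49)\times10^{-3}$~\cite{doser}. The later Crystal Barrel rate~\cite{cb01}, $(6.14\pm0.40)\times10^{-4}$, gives $R=0.255\pm0.031$. The earlier one~\cite{cb92}, $(6.93\pm0.43)\times10^{-4}$, gives $R=0.288\pm0.035$. The figure of 30\% comes from setting $E_J=1$ and $f_P=z$.

Batty~\cite{batty} observed that a broad level annihilates more than its statistical share when collisions keep refilling it. The $^3P_0$ level is broad, as Table~\ref{t1} shows. Using the Borie--Leon cascade~\cite{borie}, he found enhancements of 2.1 to 2.6 and $f_P=(13\pm4)\%$. This remains the standard estimate~\cite{kbr,amsler2}, although different cascade models predict significantly different P-wave fractions~\cite{kbr}. The mechanism that we use is Batty's, and it is familiar that complete mixing makes each share proportional to the width. To our knowledge, it has not been shown that complete mixing is the extreme case. This needs proof, because a collision can leave $^3P_0$ overpopulated, and we will see that the statement is false for some widths.

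\begin{table}[h]
\caption{Widths of the 2P levels in meV, and the minimum P-wave fraction $R\overline\Gamma/\Gamma_0$ of Eq.~(\ref{fmin}). The first three rows are optical models~\cite{carbonell}. The experiment~\cite{gotta} gives only a mean for the three narrow levels.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 &$\Gamma_0$&$\Gamma_1$&$\Gamma_2$&$\Gamma_s$&$\overline\Gamma$&$R=0.255$&$R=0.288$\\
\hline
DR1&114&20&30&26&33.5&7.5\%&8.5\%\\
DR2&80&17.6&32&28&31.4&10.0\%&11.3\%\\
KW&96&22&36&26&35.0&9.3\%&10.5\%\\
Measured&$120\pm25$&\multicolumn{3}{c}{$30.5\pm2.0$}&38.0&$(8.1\pm1.6)\%$&$(9.1\pm1.8)\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now specify the cascades to be considered. There are finitely many orbital levels $\nu$, each with an orbital angular momentum $l_\nu$. The label may also include the shell and the kinetic energy of the atom. Triplet atoms in level $\nu$ have a density matrix $\rho_\nu$ on the product of the orbital and spin spaces, which obeys
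\begin{equation}
\frac{d\rho_\nu}{dt}=\sum_\mu W_{\mu\nu}(\Lambda_{\mu\nu}\otimes{\rm id})\rho_\mu-\Big(\sum_\mu W_{\nu\mu}+a_\nu\Big)\rho_\nu-\delta_{l_\nu1}\,c_\nu\sum_J\Gamma_JP_J\rho_\nu .
\label{master}
\end{equation}
The rates $W_{\mu\nu}\ge0$ are arbitrary, and $\mu=\nu$ is allowed. Each $\Lambda_{\mu\nu}$ is an arbitrary quantum channel (a completely positive, trace-preserving map) between the orbital spaces that commutes with rotations. The rates $a_\nu$ describe annihilation from S levels. In the last term $P_J$ projects on $^3P_J$, $\Gamma_J$ is the 2P width, and $c_\nu>0$ scales it to the shell in question. Physically, $c_\nu=32(n^2-1)/3n^5$~\cite{jensen}. Annihilation from $l\ge2$ is neglected.

We assume that every $\rho_\nu$ is initially proportional to the identity, and that an absorbing S level can be reached from every level. Each $\rho_\nu$ then stays rotationally invariant and is a combination of projectors on total angular momentum. Thus Eq.~(\ref{master}) is a system of rate equations for the fine-structure populations.

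This covers Stark, Auger, Coulomb and radiative transitions of any multipolarity. The physical assumption is that the spins are spectators during a transition, as in the Percival--Seaton hypothesis~\cite{percival}. The strong shift of $^3S_1$ is compatible with it, since within the triplet sector that shift depends only on $l$. The shift of $^3P_0$ is 0.14 eV at $n=2$~\cite{gotta} and 3 meV at $n=8$, compared with $\hbar/t\approx70$ meV for a collision lasting $10^{-14}$ s. The assumption is therefore weakest in the lowest shells.

For a triple $v=(v_0,v_1,v_2)$ let $\langle v\rangle=(v_0+3v_1+5v_2)/9$. The mean triplet width is $\Gamma_t=\langle\Gamma\rangle$. We measure the strength of the Stark effect by $M$, the smallest value, among P levels $\nu$, of the total rate from $\nu$ into S levels divided by $c_\nu$. Our main result is the following. {\it If the widths satisfy}
\begin{equation}
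\frac35\le\frac{\Gamma_1}{\Gamma_2}\le\frac32,\qquad \frac52\le\frac{\Gamma_0}{\Gamma_2}\le10,
\label{range}
\end{equation}
{\it then every cascade of the form (\ref{master}) with $z>0$ obeys}
\begin{equation}
1\le\frac{\Gamma_0}{\Gamma_t}\,\frac{\Gamma_t+M}{\Gamma_0+M}\le E_0\le\frac{\Gamma_0}{\Gamma_t},\qquad \frac{E_0}{E_2}\le\frac{\Gamma_0}{\Gamma_2}.
\label{main}
\end{equation}
The DR1 and KW widths satisfy Eq.~(\ref{range}). The DR2 widths lie just outside it, and we will prove Eq.~(\ref{main}) for them as well. The two bounds on $E_0$ meet as $M\rightarrow\infty$. The transitions that produce S-wave dominance therefore also force the enhancement, which is not freely adjustable.

We begin the proof by resolving the cascade into histories. A history is a path of the Markov chain with jump rates $W_{\mu\nu}$ and stopping rates $a_\nu$. With probability one it ends after finitely many jumps. Along a history we carry a density matrix, applying $\Lambda_{\mu\nu}\otimes{\rm id}$ at each jump and the last term of Eq.~(\ref{master}) between jumps. Iterating Eq.~(\ref{master}) in the number of jumps shows that its solution is the average of these matrices over histories. We denote this average by Av.

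In a P level we write the carried matrix as $\sum_Ju_JP_J/9$. We use a clock $\tau$ that runs only in P levels, with $d\tau=c_\nu\,dt$. Then
\begin{equation}
\frac{du_J}{d\tau}=-\Gamma_Ju_J .
\label{decay}
\end{equation}
A channel that commutes with rotations takes the unpolarized orbital state into the unpolarized state. The first stay in a P level therefore starts with $u=(1,1,1)$. Defining $T_J={\rm Av}\int u_J\,d\tau$, we have $N_J=(2J+1)\Gamma_JT_J/12$, or
\begin{equation}
z=\langle\Gamma T\rangle,\qquad E_J=\frac{\Gamma_JT_J}{\langle\Gamma T\rangle}.
\label{ET}
\end{equation}

Between two successive stays in P levels, the atom may pass through any other levels. The net effect is a single channel $\Lambda$ from $l=1$ to $l=1$ that commutes with rotations. The classification of such channels is known~\cite{choi}, and we derive the form that we need. In Cartesian bases for orbit and spin, the $^3P_0$ state is $\sum_i|ii\rangle/\sqrt3$. It is maximally entangled, so $(\Lambda\otimes{\rm id})P_0$ determines $\Lambda$. This image is an invariant state, and hence a convex combination of $P_0$, $P_1/3$ and $P_2/5$. These three are the images under the identity and under
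\begin{equation}
\Lambda_1\rho=\tfrac12({\rm tr}\,\rho-\rho^T),\qquad \Lambda_2\rho=\tfrac3{10}({\rm tr}\,\rho+\rho^T)-\tfrac15\rho .
\end{equation}
To check this, let $F=P_0-P_1+P_2$ be the operator that exchanges orbit and spin. Transposing the orbital factor sends $(1,F,P_0)$ to $(1,3P_0,F/3)$. Replacing that factor by its trace sends them to $(3,1,1/3)$. The same rules give the action on every $P_J$.

It follows that between stays $u\rightarrow Ku$, where $K$ is a convex combination of the unit matrix and
\begin{equation}
K_1=\begin{pmatrix}0&1&0\\ 1/3&1/4&5/12\\ 0&1/4&3/4\end{pmatrix},\qquad
K_2=\begin{pmatrix}0&0&1\\ 0&1/4&3/4\\ 1/5&9/20&7/20\end{pmatrix}.
\label{K}
\end{equation}
Every such $K$ has nonnegative entries and unit row sums, and it preserves $\langle u\rangle$. Hence $u$ stays positive, $\min_Ju_J$ cannot decrease, and Jensen's inequality gives
\begin{equation}
\langle g(Ku)\rangle\le\langle g(u)\rangle
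\label{jensen}
\end{equation}
for every convex function $g$ applied to each component.

Next we will prove the upper bounds. The method is that of storage functions~\cite{willems}: we construct a nonnegative function of $u$ that starts at zero, never rises in a collision, and falls whenever $^3P_0$ is in excess. Put
\begin{equation}
x=u_0-u_2,\qquad y=u_1-u_2,\qquad A=\Gamma_0-\Gamma_2,\qquad B=\Gamma_2-\Gamma_1 .
\end{equation}
All the widths under consideration have $A>3|B|/2$. For $0\le\theta\le1$ define
\begin{equation}
q=\frac{9B/4-\theta A}{A-\theta B}.
\label{q}
\end{equation}
Direct substitution gives
\begin{equation}
A-qB=\frac{A^2-9B^2/4}{A-\theta B}>0,\qquad \frac94-q^2=\Big(\frac94-\theta^2\Big)\frac{A^2-9B^2/4}{(A-\theta B)^2}>0,
\end{equation}
and $9B/4-qA=\theta(A-qB)$. With $\xi_\pm=x\pm3y/2$ and $j=1$ or 2, we take
\begin{equation}
\Phi=\frac{Q}{2u_j},\qquad Q=x^2+2qxy+\tfrac94y^2=\Big(\frac12+\frac q3\Big)\xi_+^2+\Big(\frac12-\frac q3\Big)\xi_-^2 .
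\end{equation}
Since $|q|<3/2$, we have $\Phi\ge0$. Also $\Phi=0$ at $u=(1,1,1)$.

Consider first a collision. By Eq.~(\ref{K}), $K_1$ multiplies $(\xi_+,\xi_-)$ by $(1/2,-1/2)$, and $K_2$ multiplies them by $(-1/2,1/10)$. Each matrix thus reduces $Q$ to at most a quarter of its value. Each leaves $u_j$ with at least a quarter of its value, as the diagonal entries show. So neither increases $\Phi$. A nonnegative quadratic form divided by a positive linear form is convex, and therefore $\Phi(Ku)\le\Phi(u)$ for every allowed $K$.

Now consider a stay in a P level, with $j=2$. Equation~(\ref{decay}) gives $dx/d\tau=-\Gamma_0x-Au_2$ and $dy/d\tau=-\Gamma_1y+Bu_2$, from which
\begin{equation}
\frac{d\Phi}{d\tau}=-(A-qB)(x-\theta y)-\frac{D_j}{u_j},
\label{dPhi}
\end{equation}
with
\begin{equation}
D_2=(\Gamma_0-\tfrac12\Gamma_2)x^2+q(\Gamma_0+\Gamma_1-\Gamma_2)xy+\tfrac94(\Gamma_1-\tfrac12\Gamma_2)y^2 .
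\end{equation}
For $j=1$ we use $r=u_0-u_1$ and $s=u_2-u_1$, in which $Q=r^2-2(1+q)rs+(13/4+2q)s^2$. We again obtain Eq.~(\ref{dPhi}), now with
\begin{equation}
D_1=(\Gamma_0-\tfrac12\Gamma_1)r^2-(1+q)(\Gamma_0+\Gamma_2-\Gamma_1)rs+(\tfrac{13}4+2q)(\Gamma_2-\tfrac12\Gamma_1)s^2 .
\end{equation}
The forms $D_2$ and $D_1$ are nonnegative when, respectively,
\begin{align}
q^2(\Gamma_0+\Gamma_1-\Gamma_2)^2&\le\tfrac94(2\Gamma_0-\Gamma_2)(2\Gamma_1-\Gamma_2),\label{C2}\\
(1+q)^2(\Gamma_0+\Gamma_2-\Gamma_1)^2&\le(\tfrac{13}4+2q)(2\Gamma_0-\Gamma_1)(2\Gamma_2-\Gamma_1).\label{C1}
\end{align}

Suppose that either condition holds, and integrate Eq.~(\ref{dPhi}) along a history. Because $\Phi$ starts at zero, ends nonnegative, and does not rise between stays, we find $\int(x-\theta y)\,d\tau\le0$. Averaging over histories,
\begin{equation}
T_0\le\theta T_1+(1-\theta)T_2 .
\label{Ttheta}
\end{equation}
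For $\theta=0$ this is $E_0/E_2\le\Gamma_0/\Gamma_2$. For $\theta=\theta_*\equiv3\Gamma_1/(3\Gamma_1+5\Gamma_2)$, we multiply by $3\Gamma_1+5\Gamma_2$ and add $\Gamma_0T_0$ to both sides. The result is $\Gamma_tT_0\le\langle\Gamma T\rangle$, which is $E_0\le\Gamma_0/\Gamma_t$.

It remains to verify a condition at these two values of $\theta$. For DR2 we have $q(0)=0.675$ and $q(\theta_*)=0.461$. In units of $10^4$ meV$^2$, Eq.~(\ref{C1}) then reads $2.50\le3.04$ and $1.90\le2.76$.

For the range (\ref{range}) we use Eq.~(\ref{C2}). Choose units with $\Gamma_2=1$ and write $\Gamma_1=\gamma$, so that $3/5\le\gamma\le3/2$, $3/2\le A\le9$ and $B=1-\gamma$. The condition becomes
\begin{equation}
|q|(A+\gamma)\le S\equiv3\sqrt{(A+\tfrac12)(\gamma-\tfrac12)} .
\end{equation}
The derivative $dq/d\theta$ has the sign of $9B^2/4-A^2$, so $q(\theta_*)\le q(0)$. It therefore suffices to bound $q(0)$ and $-q(\theta_*)$ from above. If $B\le0$, then $q(0)\le0$. If $0<B\le2/5$, then
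\begin{equation}
q(0)(A+\gamma)=\tfrac94B(1+\gamma/A)\le\tfrac34B(5-2B)\le1.26<3\sqrt{0.2}\le S .
\end{equation}
For $\gamma\le1$, Eq.~(\ref{q}) gives $-q(\theta_*)\le\theta_*\le0.45\gamma$. For $\gamma\ge1$ we have $\theta_*<1/2$ and $\gamma\le A$, and Eq.~(\ref{q}) gives $-q(\theta_*)\le1/2+9(\gamma-1)/4A$. Thus
\begin{equation}
-q(\theta_*)(A+\gamma)\le L\equiv
\begin{cases}0.45\,\gamma(A+1),&\gamma\le1,\\ \tfrac12(A+\gamma)+\tfrac92(\gamma-1),&\gamma\ge1.\end{cases}
\end{equation}
On each of these two rectangles, $L$ is linear and $S$ is concave in each variable separately. Hence $L\le S$ needs checking only at the corners, which is done in Table~\ref{t2}. This proves the upper bounds.

\begin{table}[h]
\caption{Corner values of $L$ and $S$. At $\gamma=1$ the larger expression for $L$ is used.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$(A,\gamma)$&$(3/2,3/5)$&$(9,3/5)$&$(3/2,1)$&$(9,1)$&$(3/2,3/2)$&$(9,3/2)$\\
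\hline
$L$&0.68&2.70&1.25&5.00&3.75&7.50\\
$S$&1.34&2.92&3.00&6.54&4.24&9.25\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the lower bound we need only that $\Gamma_0$ is the largest triplet width. The relative entropy $H=\langle u\ln(u/\langle u\rangle)\rangle$ is nonnegative and starts at zero. By Eq.~(\ref{jensen}) it does not rise between stays. During a stay, the inequality $a\ln(a/b)\ge a-b$ gives
\begin{equation}
\frac{dH}{d\tau}=-\big\langle\Gamma u\ln(u/\langle u\rangle)\big\rangle\le\Gamma_t\langle u\rangle-\langle\Gamma u\rangle .
\end{equation}
Integrating and averaging, we obtain
\begin{equation}
\langle\Gamma T\rangle\le\Gamma_t\langle T\rangle .
\label{entropy}
\end{equation}

Now let $\Psi=\langle u\rangle-\min_Ju_J$. It too is nonnegative, starts at zero, and does not rise between stays. The smallest component of $u$ falls at a rate of at most $\Gamma_0u_0$, so during a stay $d\Psi/d\tau\le\Gamma_0u_0-\langle\Gamma u\rangle$. An invariant state of an S level is proportional to the identity. A jump to an S level therefore resets $\Psi$ to zero for any later stay. Summing over the stays of one history,
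\begin{equation}
\sum_{\rm jumps\ P\to S}\Psi\le\int(\Gamma_0u_0-\langle\Gamma u\rangle)\,d\tau ,
\end{equation}
where $\Psi$ is evaluated just before each jump.

These jumps occur at a rate of at least $M$ per unit $\tau$, whatever the earlier history, and $\Psi\ge\langle u\rangle-u_0$. The average of the left side is thus at least $M(\langle T\rangle-T_0)$. Together with Eq.~(\ref{entropy}), this gives
\begin{equation}
(\Gamma_0+M)T_0\ge M\langle T\rangle+\langle\Gamma T\rangle\ge(1+M/\Gamma_t)\langle\Gamma T\rangle .
\end{equation}
This is the lower bound on $E_0$, and it completes the proof of Eq.~(\ref{main}).

The constants $1$, $\Gamma_0/\Gamma_t$ and $\Gamma_0/\Gamma_2$ in Eq.~(\ref{main}) are optimal. A single P level with $c_\nu=1$, emptied at rate $M$ into an absorbing S level, has $T_J=1/(\Gamma_J+M)$. It approaches the first constant as $M\rightarrow0$, and the other two as $M\rightarrow\infty$.

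Some restriction on the widths is also necessary. Take $\Gamma_0=\Gamma_2$ and $\Gamma_1=0$, and let the atom pass through two P levels joined by $\Lambda_1$. It leaves the first with $u=(b,1,b)$, where $b<1$. It enters the second with $u_0=1$ and $u_2=(1+3b)/4$. Then $T_0>T_2$, and both upper bounds fail. By continuity they also fail for nearby positive widths with $\Gamma_0$ strictly the largest.

We can now find the least P-wave fraction that the reaction requires. Since $E_0\ge1$, Eq.~(\ref{defE}) gives $E_2\le8/5$. The widths considered have $\Gamma_0/\Gamma_t\ge15/8$. Both $E_0$ and $E_2$ are therefore at most $\Gamma_0/\Gamma_t$, and Eq.~(\ref{defR}) yields
\begin{equation}
z\ge z_*\equiv R\,\frac{\Gamma_t}{\Gamma_0}.
\label{zmin}
\end{equation}
With no assumption about the singlets, it follows that $f_P\ge3z_*/4$. For $R=0.255$ this is 6.0\%, 7.8\% and 7.6\% for DR1, DR2 and KW.

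To include the singlets, we assume that they have the same rates $W_{\mu\nu}$ and $a_\nu$ as the triplets. This amounts to using a spin-averaged shift and width for the S levels. We also assume $\kappa\equiv\Gamma_s/\Gamma_t\le1$, which holds in all three models. If $\tau_f$ is the final value of the clock in a history, then $4N_s={\rm Av}(1-e^{-\Gamma_s\tau_f})$.

For the triplets, $\langle\ln u\rangle$ falls at the rate $\Gamma_t$ during a stay, and by Eq.~(\ref{jensen}) it does not fall between stays. Since the arithmetic mean is at least the geometric mean, the final value of $\langle u\rangle$ is at least $e^{-\Gamma_t\tau_f}$. The total loss of $\langle u\rangle$ in a history is $\int\langle\Gamma u\rangle d\tau$, so $z\le{\rm Av}(1-e^{-\Gamma_t\tau_f})$. The function $h(z)=1-(1-z)^\kappa$ is increasing and convex, and $h(z)\ge\kappa z$. Hence $4N_s={\rm Av}\,h(1-e^{-\Gamma_t\tau_f})\ge h(z)$, and
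\begin{equation}
f_P\ \ge\ \tfrac34z_*+\tfrac14\big[1-(1-z_*)^\kappa\big]\ \ge\ R\,\frac{\overline\Gamma}{\Gamma_0},\qquad \overline\Gamma=\frac{3\Gamma_t+\Gamma_s}{4}.
\label{fmin}
\end{equation}
For the three models the two bounds differ by less than 0.0003.

The first bound in Eq.~(\ref{fmin}) is the exact infimum. Let the atom pass through $m$ successive P levels with $c_\nu=1$, leaving each at the rate $m/\tau_0$, and then be absorbed in an S level. Let every transition erase the orbital polarization. In each P level a triplet annihilates from $^3P_J$ with probability $\frac19(2J+1)\Gamma_J/(\Gamma_J+m/\tau_0)$. As $m\rightarrow\infty$,
\begin{equation}
E_J\rightarrow\Gamma_J/\Gamma_t,\qquad z\rightarrow1-e^{-\Gamma_t\tau_0},\qquad 4N_s\rightarrow1-e^{-\Gamma_s\tau_0}.
\label{limit}
\end{equation}
Taking $B_2=0$, and choosing $\tau_0$ for each $m$ to reproduce $R$, we reach equality in the limit. No argument based on these data and assumptions can therefore demand more P wave.

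Table~\ref{t1} gives the numerical values. The measured widths give $\overline\Gamma/\Gamma_0=0.316\pm0.051$, where we assume that the unresolved widths obey Eq.~(\ref{range}) and $\kappa\le1$. With the later Crystal Barrel rate,
\begin{equation}
f_P\ge(8.1\pm1.6)\% .
\end{equation}
The error is that of the measured inputs. The lower Obelix rate~\cite{obelix}, $(2.8\pm0.4)\times10^{-4}$, would give 3.7\%. These are lower bounds and not determinations of $f_P$, and Batty's estimate is consistent with them. In his normalization the $^3P_0$ enhancement is $12N_0/f_P$. Our results limit it to $\Gamma_0/\overline\Gamma$, which is 3.40, 2.55 and 2.74 for DR1, DR2 and KW.

We next examine the limits quoted in Ref.~\cite{perkins1}, which are 6\% for $K\overline K$~\cite{bizzarri} and 5\% for $\pi^+\pi^-\pi^0$~\cite{foster}. Each concerns the P-wave fraction within one channel. The P-wave yield of a channel is at most its 2P branching ratio times the largest value of $12N/(2J+1)$ among the levels that feed it. For the limiting cascade (\ref{limit}), with the DR1 widths and $R=0.255$, these values are 0.255, 0.045, 0.067 and 0.059 for $^3P_0$, $^3P_1$, $^3P_2$ and $^1P_1$.

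Kaon pairs are known to be suppressed from P states~\cite{amsler2}. Their branching ratios, with charged and neutral pairs added, are $3.6\times10^{-4}$ from 2P and $1.75\times10^{-3}$ in liquid~\cite{amsler2,cb93}. Three pions cannot come from $^3P_0$ at all, by parity. Their branching ratios are about 4.5\% from P states~\cite{may} and 6.9\% in liquid~\cite{amsler2}. Using central values, the P-wave fractions within these channels are at most
\begin{equation}
0.255\times\frac{0.36}{1.75}\approx5.3\%\quad(K\overline K),\qquad 0.067\times\frac{4.5}{6.9}\approx4.4\%\quad(\pi^+\pi^-\pi^0).
\end{equation}
Both limits are met while the full $\pi^0\pi^0$ rate is reproduced. The hydrogen data behind the puzzle thus involve no contradiction with the selection rule. This is a proof of consistency, and we do not claim that the real cascade is the limiting one. We have not treated annihilation in deuterium.

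Finally, Eq.~(\ref{main}) provides a test from which both $f_P$ and the cascade drop out. Equation~(\ref{defR}) holds, with its own $w$, for every channel fed only by $^3P_0$ and $^3P_2$. Examples are $\pi^0\pi^0$, $\pi^0\eta$, $\eta\eta$ and $K_SK_S$. We have shown that $E_0/E_2\le\Gamma_0/\Gamma_2$ and $E_2/E_0\le8/5<\Gamma_0/\Gamma_2$. Any two such channels $c$ and $c'$ must therefore satisfy
\begin{equation}
\frac{\Gamma_2}{\Gamma_0}\le\frac{R_c}{R_{c'}}\le\frac{\Gamma_0}{\Gamma_2}.
\end{equation}
These limits are approached by the cascade (\ref{limit}) when one channel has $w=1$ and the other has $w=0$. With the DR1 widths and the 2P branching ratio $(3.7\pm1.4)\times10^{-5}$ for $K_SK_S$~\cite{amsler2}, the $\pi^0\pi^0$ rate implies
\begin{equation}
BR(\overline{p}p\rightarrow K_SK_S)_{\rm liq}\ge(2.5\pm1.0)\times10^{-6}.
\end{equation}
An S-state source of neutral pion pairs would raise $R$ for the pions alone and could violate this inequality. No choice of the rates in Eq.~(\ref{master}) can do so.

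\end{document}
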